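\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Ber}{\mathcal{B}er}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\DS}{DS}

\begin{document}

\title{The de Rham/Spencer Double Complex of a Lie Superalgebroid}
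\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cacciatori, Noja and Re obtained the differential and the integral forms of a supermanifold from the two spectral sequences of one double complex, and proved that the two limits agree for real and complex supermanifolds. We construct this double complex for every Lie superalgebroid of finite rank on a locally ringed superspace, with arbitrary coefficients and in any characteristic. Its two limits are related by a canonical morphism from integral to differential forms. This morphism is a quasi-isomorphism for all coefficients, or equivalently for trivial coefficients, if and only if no geometric isotropy superalgebra contains a non-zero odd element of square zero. In particular it is a quasi-isomorphism for every smooth morphism of superschemes. We also define forms of every picture number by local cohomology, and give a necessary and sufficient condition for a change of picture to preserve cohomology.
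\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent On a supermanifold two complexes share the role of the classical de Rham complex. Differential forms can be multiplied and pulled back, and their degree has no upper bound. Integral forms can be integrated, and their degree has no lower bound \cite{Manin}, \cite{Penkov}. Between them lie the forms of intermediate \emph{picture number} used in superstring theory \cite{Belopolsky}, \cite{Witten}. It is a basic question when these complexes have the same cohomology.

Cacciatori, Noja and Re \cite{CNR} proved that the universal de Rham complex $\Omega^\bullet\otimes\DD$ of a supermanifold has the Berezinian as its homology, and that the universal Spencer complex $\DD\otimes(\Omega^\bullet)^*$ resolves the structure sheaf. They joined the two in a double complex whose spectral sequences have the differential and the integral forms as first pages. For real and complex supermanifolds, two separate Poincar\'e lemmas then identify both second pages with the constant sheaf. This last step is not available in the algebraic category. It is also not a formal consequence of the construction: the diagonals of the double complex are infinite, and the two spectral sequences converge to different total complexes.

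Several related results are known. In characteristic zero the comparison on a supermanifold can be reduced to the underlying manifold by the work of Penkov \cite{Penkov}; see also \cite{PV}, \cite{Dang}. Eder, Huerta and Noja \cite{EHN} treat families of real supermanifolds. Polishchuk \cite{Pol} compares the differential forms of a smooth supervariety with those of its bosonization over any field. Chemla \cite{Chemla} studies Lie--Rinehart superalgebras in characteristic zero. She identifies the dualizing module with the Berezinian, and proves Poincar\'e duality under a hypothesis of finite projective dimension. For the even theory see \cite{Hue}.

In this paper we determine when the two limits agree. We work with a Lie superalgebroid $\LL$ on an arbitrary locally ringed superspace, and no integer is assumed invertible. This covers families over any base, foliations, logarithmic tangent sheaves and actions of Lie superalgebras. We write $\Omega(M)$ and $\Sigma(M)$ for the differential and integral forms with coefficients in $M$. The following statement collects Theorems \ref{thm:dR}, \ref{thm:Sp}, \ref{thm:limits}, \ref{thm:criterion} and Corollary \ref{cor:smooth}.

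\begin{theorem}[Main Theorem]\label{thm:main}
Let $\LL$ be a Lie superalgebroid of rank $p|q$ on a locally ringed superspace $(X,\OO)$. Let $\DD$ be its enveloping algebra and let $M$ be any left $\DD$-module.
\begin{enumerate}[leftmargin=*]
\item The homology of the universal de Rham complex $\Omega^\bullet\otimes M\otimes\DD$ is $\Ber\otimes M$, in degree $p$. The universal Spencer complex $\DD\otimes(\Omega^\bullet)^*$ is a resolution of $\OO$.
\item The two spectral sequences of the double complex $\Omega^\bullet\otimes M\otimes\DD\otimes(\Omega^\bullet)^*$ have first pages $\Sigma(M)$ and $\Omega(M)$, and degenerate at page two. They compute the direct sum and the direct product totalization respectively. The inclusion of the sum in the product therefore defines a canonical morphism $\Phi_M:\Sigma(M)\to\Omega(M)$ in the derived category.
\item For a point $x\in X$ the following are equivalent:
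\begin{enumerate}
\item over an algebraic closure of the residue field, the isotropy superalgebra at $x$ has no non-zero odd element of square zero;
\item $\Phi_M$ is a quasi-isomorphism at $x$ for every $M$;
\item $\Phi_\OO$ is a quasi-isomorphism at $x$;
\item the germ at $x$ of the function $1$ is in the image of $\mathcal H^0(\Phi_\OO)$;
\item $\OO_x$ has finite projective dimension over $\DD_x$.
\end{enumerate}
\item These conditions hold at every point if $\LL$ is the relative tangent sheaf of a smooth morphism of superschemes, or of a submersion of real or complex supermanifolds.
\end{enumerate}
\end{theorem}

\noindent In case (4) we also describe the common second page for trivial coefficients. Over a base superscheme of prime characteristic it is given by a Cartier isomorphism.

Part (3) follows from a finer result. To each subbundle $W$ of the odd part of the reduction of $\LL$ we attach a complex of sheaves $\Omega_W(M)$, whose picture number is the corank of $W$. No integrability is required of $W$. The two extreme choices give $\Omega(M)$ and $\Sigma(M)$, and an inclusion $W'\subset W$ gives a picture changing morphism generalizing $\Phi_M$. We call \emph{null vectors} the non-zero odd isotropic elements of square zero with coordinates in a field (Definition \ref{def:null}). A null vector $Q$ acts on the corresponding fibre of $M$, and we denote its homology by $\DS_Q(M)$, after Duflo and Serganova \cite{DS}.

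\begin{theorem}[Picture Changing]\label{thm:pictures}
Let $W'\subset W$ and $x\in X$. Assume either that $M_x$ is free of finite rank over $\OO_x$, or that $\OO_x$ is Noetherian and $M_x$ is flat over it. The following are equivalent:
\begin{enumerate}[leftmargin=*]
\item $\Omega_{W'}(M\otimes N)\to\Omega_W(M\otimes N)$ is a quasi-isomorphism at $x$ for every left $\DD$-module $N$;
\item $\DS_Q(M)=0$ for every null vector $Q$ over $\OO_x$ that lies in $W$ but not in $W'$.
\end{enumerate}
\end{theorem}

\noindent Thus on a smooth superscheme over any base all pictures are canonically quasi-isomorphic, with arbitrary coefficients. Example \ref{ex:sharp} shows that neither the twist by $N$ nor the hypothesis on $M$ can be omitted.

In characteristic zero, part (1) of Theorem \ref{thm:main} and the implication from (e) to (c) are essentially in \cite{Chemla}. For a Lie superalgebra over a field, the equivalence of (a) and (e) goes back to B\o gvad \cite{Bog}, \cite[Theorem 17.1.2]{Musson} in characteristic zero, and to Drupieski and Kujawa \cite{DK1}, \cite{DK2} in positive characteristic. Forms of intermediate picture for Lie superalgebras are studied in \cite{SZ}, \cite{CG}. Our proofs do not use these results, but they borrow some familiar ideas. The comparison of sums with products comes from Tate cohomology. The homotopy $\eta/d\eta$ is the one used in localization formulas, see \cite{SchZ}. The reduction to residue fields in Lemma \ref{lem:vanishing} follows the pattern of \cite{Neeman}.

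\section{Algebroids and Modules: Main Definitions}

\noindent Throughout, $X$ is a topological space with a sheaf $\OO$ of supercommutative rings whose stalks are local. Supercommutativity includes the condition that odd elements have square zero. The symmetric algebra $S^\bullet$ of a free module is accordingly polynomial on the even generators and exterior on the odd ones. Unmarked tensor products are over $\OO$. Our complexes carry a degree and a parity, and ``homogeneous'' refers to both. The symbol $\simeq$ denotes an isomorphism in the derived category of sheaves of abelian groups.

We use Vaintrob's description of algebroids \cite{Vaintrob}, which makes sense in every characteristic.

\begin{definition}[Lie Superalgebroid]
A Lie superalgebroid of rank $p|q$ is a locally free $\OO$-module $\LL$ of rank $p|q$, together with an odd derivation $d$ of degree one of $\Omega=S^\bullet(\Pi\LL^*)$ such that $d^2=0$.
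\end{definition}

\noindent Let $e_a$ be a homogeneous local basis of $\LL$ and let $e^a$ be the dual basis of $\Omega^1$, so that $|e^a|=|e_a|+1$. The odd element
\[
\kappa=\sum_a e^a\otimes e_a\in\Omega^1\otimes\LL
\]
does not depend on the basis. We denote the odd $e^a$ by $\xi^1,\dots,\xi^p$ and the even ones by $y^1,\dots,y^q$. The anchor is defined by $df=\sum_a e^a\,e_a(f)$. For the tangent sheaf of a supermanifold with coordinates $z|\theta$ we can take $\xi^i=dz_i$ and $y^\alpha=d\theta_\alpha$.

\begin{definition}[Modules]
A \emph{dg module} is a graded $\Omega$-supermodule with an odd differential $\nabla$ of degree one such that $\nabla(\omega v)=d\omega\,v+(-1)^{|\omega|}\omega\nabla v$. An \emph{$\LL$-module} is an $\OO$-module $M$ together with a dg module structure on $\Omega(M)=\Omega\otimes M$.
\end{definition}

\noindent A tensor product of dg modules over $\Omega$ is a dg module. Hence $M\otimes N$ is an $\LL$-module when $M$ and $N$ are. If we write $\nabla m=\sum_a e^a\otimes e_am$, the Leibniz rule and the equation $\nabla^2=0$ become
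\begin{equation}\label{eq:rel}
e_af-(-1)^{|e_a||f|}fe_a=e_a(f),\qquad
\sum_c de^c\otimes e_c+\sum_{a,b}(-1)^{|e^a|}e^ae^b\otimes e_be_a=0.
\end{equation}
The second relation is read coefficientwise in the monomial basis of $\Omega^2$. It expresses the supercommutators $[e_a,e_b]$, and the squares of the odd $e_a$, as $\OO$-linear combinations of the $e_c$.

\begin{definition}[Enveloping Algebra]
The sheaf of rings $\DD$ is generated locally by $\OO$ and the $e_a$, subject to \eqref{eq:rel}. We filter it by the subsheaves $\DD_n$ of elements of order at most $n$ in the $e_a$.
\end{definition}

\noindent The relations express conditions that do not involve a basis, so the local presentations glue. Left $\DD$-modules are the same as $\LL$-modules. The next lemma is proved in the Appendix.

\begin{lemma}[Poincar\'e--Birkhoff--Witt]\label{lem:PBW}
The natural map $S^\bullet\LL\to\gr\DD$ is an isomorphism.
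\end{lemma}

\noindent For a tangent sheaf, $\DD$ is the usual sheaf of differential operators in characteristic zero, and the sheaf of crystalline differential operators in general.

Consider now the Koszul complex $\Omega\otimes S^\bullet\LL$, whose differential is multiplication by $\kappa$. Locally it is obtained by extension of scalars from the tensor product, over all $a$, of the complexes
\begin{equation}\label{eq:koszul}
\ZZ[u]\otimes\Lambda[\epsilon],\qquad u^n\mapsto u^{n+1}\epsilon,\qquad u^n\epsilon\mapsto0.
\end{equation}
Here $u$ is the even and $\epsilon$ the odd member of the pair $e^a,e_a$. The complex \eqref{eq:koszul} is the direct sum of $\ZZ\epsilon$ and a contractible complex. So the Koszul complex is locally the direct sum of a contractible complex and the line spanned by
\[
\xi^1\cdots\xi^p\otimes\prod_{e_a\ \mathrm{odd}}e_a\in\Omega^p\otimes S^q\LL .
\]
Its homology is the \emph{Berezinian sheaf} $\Ber$ of the algebroid; compare \cite{Manin}, \cite{NR}. The following lemma will let us pass from Koszul complexes to filtered ones.

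\begin{lemma}\label{lem:filtered}
Let $T$ be a dg module with an exhaustive filtration $0=T_{-1}\subset T_0\subset T_1\subset\cdots$ by graded $\Omega$-submodules such that $\nabla T_n\subset T_{n+1}$. Suppose that the induced complex $\gr_0T\to\gr_1T\to\cdots$ is exact except at $\gr_mT$, where its homology is $H$. Then
\begin{enumerate}
\item $H$ is a dg module, and there are natural quasi-isomorphisms of dg modules $T\leftarrow G\to H$;
\item they remain quasi-isomorphisms after tensoring with a dg module that is flat over $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on stalks. Put
\[
G_n=\{v\in T_n:\nabla v\in T_n\},\qquad B_n=T_{n-1}+\nabla T_{n-1}.
\]
These are dg submodules. They satisfy $G_{n-1}\subset B_n\subset G_n$, and their union is $T$. The quotient $G_n/B_n$ is the homology of $\gr T$ at $\gr_nT$.

The quotient $B_n/G_{n-1}$ is acyclic. Indeed, let $a,b\in T_{n-1}$ and suppose that $\nabla(a+\nabla b)\in G_{n-1}$. Then $\nabla a\in T_{n-1}$, so $a\in G_{n-1}$, and $a+\nabla b$ is a boundary modulo $G_{n-1}$. It follows that $B_m$ and $T/G_m$ are acyclic. This proves (1), with $G=G_m$ and $H=G_m/B_m$.

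The differential of $\gr T$ is $\Omega$-linear, and $G_n$, $B_n$ are the preimages of its kernel and image. Their formation therefore commutes with tensoring by a flat dg module $F$. Applying (1) to $F\otimes_\Omega T$ gives (2).
\end{proof}

\section{The Universal Complexes and their Homology}

\noindent Let $M$ be an $\LL$-module. The tensor product $M\otimes\DD$ of left modules carries a commuting action of $\DD$ by right multiplication. Thus $\Omega(M\otimes\DD)$ is a complex of right $\DD$-modules, which we call the \emph{universal de Rham complex} with coefficients in $M$.

\begin{theorem}[Homology of the Universal de Rham Complex]\label{thm:dR}
The homology of $\Omega(M\otimes\DD)$ is concentrated in degree $p$, where it is canonically $\Ber\otimes M$. Locally, the complex becomes acyclic after inverting any non-empty product of the $y^\alpha$.
\end{theorem}

\begin{proof}
Filter by the submodules $\Omega\otimes M\otimes\DD_n$. By Lemma \ref{lem:PBW} the associated graded complex is the tensor product of $M$ with the Koszul complex. By the local splitting of the latter, its homology is $H=\Ber\otimes M$, in order $q$ and degree $p$. Lemma \ref{lem:filtered}(1) gives the first claim. Since $H$ lies in a single degree, every $y^\alpha$ annihilates it. A localization of $\Omega$ is a flat dg module, so Lemma \ref{lem:filtered}(2) gives the second claim.
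\end{proof}

\noindent In particular $\Ber\otimes M$ is a right $\DD$-module. We define the Spencer complex by duality, which makes it independent of coordinates from the start.

\begin{definition}[Universal Spencer Complex]
We let $P$ be the complex of left $\DD$-modules
\[
P^{-j}=\mathcal Hom_{\DD^{\mathrm{op}}}(\Omega^j\otimes\DD,\DD)=\DD\otimes(\Omega^j)^*,
\qquad \delta\phi=-(-1)^{|\phi|}\phi\circ\nabla .
\]
\end{definition}

\noindent Since $\delta P^{-1}=\sum_a\DD e_a$, the action on $1\in\OO$ defines a morphism of complexes $P\to\OO$.

\begin{theorem}[Homology of the Universal Spencer Complex]\label{thm:Sp}
On every open set where $\LL$ is free, $P\to\OO$ is a homotopy equivalence of complexes of left $\OO$-modules.
\end{theorem}

\begin{proof}
Filter $P$ by the subcomplexes $F_nP^{-j}=\DD_{n-j}\otimes(\Omega^j)^*$. The differential of $\gr P$ is the transpose of multiplication by $\kappa$. Use the basis of $(\Omega^j)^*$ dual to the monomials. Up to signs, $\gr P$ is then obtained by extension of scalars from the tensor product of the complexes
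\[
\ZZ[e_a]\xrightarrow{e_a}\ZZ[e_a]\quad(e_a\text{ even}),\qquad
\cdots\xrightarrow{e_a}\Lambda[e_a]\xrightarrow{e_a}\Lambda[e_a]\quad(e_a\text{ odd}).
\]
Each of these is the direct sum of $\ZZ\cdot1$ in degree zero and a contractible complex. Hence $\gr_0P=\OO$, and $\gr_nP$ is contractible for $n>0$.

By Lemma \ref{lem:PBW} the surjection $F_nP\to\gr_nP$ splits in each degree. For $n>0$ its target is contractible, so it splits as a map of complexes. Therefore $P$ is the direct sum of $F_0P=\OO$ and a contractible complex. The map $P\to\OO$ is the identity on $F_0P$, and the claim follows.
\end{proof}

\begin{remark}
For a supermanifold in characteristic zero these are the complexes of \cite{CNR}, up to sign conventions. There $(\Omega^j)^*$ is identified with $S^j\Pi\mathcal T$. In characteristic $\ell>0$ one must keep the dual, which is a divided power. With symmetric powers, the Spencer differential on $\mathbb A^{0|1}$ would send $1\otimes(\pi\partial_\theta)^j$ to $\pm j\,\partial_\theta\otimes(\pi\partial_\theta)^{j-1}$, and exactness would fail when $\ell$ divides $j$.
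\end{remark}

\section{The Double Complex and its Two Limits}

\begin{definition}[de Rham/Spencer Double Complex]
We set $\VV(M)=\Omega(M\otimes\DD)\otimes_\DD P$, so that
\[
\VV^{i,-j}(M)=\Omega^i\otimes M\otimes\DD\otimes(\Omega^j)^* .
\]
Its two anticommuting differentials are $\hat d(v\otimes\phi)=\nabla v\otimes\phi$ and $\hat\delta(v\otimes\phi)=(-1)^{|v|}v\otimes\delta\phi$. We write $\Tot^\oplus\VV(M)\subset\Tot^\Pi\VV(M)$ for the total complexes formed with sums and with products.
\end{definition}

\begin{definition}[Integral Forms]
The complex $\Sigma(M)$ has terms
\[
\Sigma^{p-j}(M)=(\Ber\otimes M)\otimes_\DD P^{-j}=\Ber\otimes M\otimes(\Omega^j)^*,
\]
and its differential is induced by $\delta$.
\end{definition}

\begin{theorem}[The Two Limits]\label{thm:limits}
The homology of $\VV(M)$ for $\hat d$ is $\Sigma(M)$, placed on the line $i=p$. Its homology for $\hat\delta$ is $\Omega(M)$, placed on the line $j=0$. Both spectral sequences thus degenerate at page two. Moreover, there are canonical isomorphisms
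\[
\Tot^\oplus\VV(M)\simeq\Sigma(M),\qquad \Tot^\Pi\VV(M)\simeq\Omega(M).
\]
\end{theorem}

\begin{proof}
The first pages are given by Theorems \ref{thm:dR} and \ref{thm:Sp}. No flatness of $M$ is needed, because Theorem \ref{thm:Sp} provides an $\OO$-linear homotopy equivalence.

By Theorem \ref{thm:dR}, truncation gives quasi-isomorphisms of complexes of right $\DD$-modules
\[
\Omega(M\otimes\DD)\longleftarrow\tau_{\le p}\,\Omega(M\otimes\DD)\longrightarrow(\Ber\otimes M)[-p].
\]
The complex $P$ is the union of its subcomplexes $P^{\ge-n}$, which are bounded complexes of locally free modules. Hence $\Tot^\oplus(-\otimes_\DD P)$ preserves quasi-isomorphisms. This gives the first isomorphism.

The map $P\to\OO$ induces a surjection $\Tot^\Pi\VV(M)\to\Omega(M)$. Locally, Theorem \ref{thm:Sp} gives an operator $h$ on its kernel that preserves $i$ and satisfies $\hat\delta h+h\hat\delta=1$. Then
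\[
(\hat d+\hat\delta)h+h(\hat d+\hat\delta)=1+(\hat dh+h\hat d).
\]
The operator in parentheses on the right raises $i$. On a product over $i\geq0$ the right-hand side is therefore invertible, by the geometric series. The kernel has a null-homotopic automorphism, so it is acyclic.
\end{proof}

\begin{definition}[Comparison Morphism]
We let $\Phi_M$ be the composition
\[
\Sigma(M)\simeq\Tot^\oplus\VV(M)\longrightarrow\Tot^\Pi\VV(M)\simeq\Omega(M).
\]
\end{definition}

\section{Forms of Arbitrary Picture Number}

\noindent Our next aim is to express $\Phi_M$ through local cohomology. Let $\ff=(f_1,\dots,f_n)$ be a list of even homogeneous forms and let $T$ be a dg module. Localizations of $T$ are dg modules by the quotient rule, so we have a bounded complex of dg modules
\[
C_\ff(T)=\Big[\,T\to\bigoplus_iT[f_i^{-1}]\to\cdots\to T[(f_1\cdots f_n)^{-1}]\,\Big],
\]
with $T$ in \v Cech degree zero. We use the same symbol for its total complex. The cohomology groups $H^i_\ff(T)$ of the \v Cech differential alone are dg modules. By boundedness, a morphism inducing quasi-isomorphisms on these dg modules is a quasi-isomorphism of total complexes. We recall three standard facts, which are to be read on stalks.

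\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{C1} Each $H^i_\ff(T)$ is \emph{$\ff$-torsion}: every element is annihilated by a power of the ideal $(\ff)$. This holds because the \v Cech differential becomes contractible after inverting any $f_i$.
\item\label{C2} The projection $C_{\ff,g}(T)\to C_\ff(T)$ is surjective, with kernel $C_\ff(T[g^{-1}])[-1]$. If $g$ is in the radical of $(\ff)$, then by \ref{C1} the projection is an isomorphism on \v Cech cohomology.
\item\label{C3} Let $\ff=(y^1,\dots,y^k)$, and suppose that $T=\Omega\otimes V$ as a graded module. Then $H^i_\ff(T)=0$ for $i\ne k$, and $H^k_\ff(T)=H^k_\ff(\Omega)\otimes V$. The $\OO$-module $H^k_\ff(\Omega)$ is free on the monomials in $\xi,y$ in which exactly $y^1,\dots,y^k$ have negative exponents. This follows from the splitting $\ZZ[y^{\pm1}]=\ZZ[y]\oplus y^{-1}\ZZ[y^{-1}]$.
\end{enumerate}

Let $\mathcal J\subset\OO$ be the ideal generated by the odd functions. The odd part $\bar\LL_1$ of $\LL/\mathcal J\LL$ is locally free of rank $q$ over $\OO/\mathcal J$.

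\begin{definition}[Pictures]
A \emph{picture} is a subbundle $W\subset\bar\LL_1$, and its corank $k$ is the \emph{picture number}. \emph{Equations} of $W$ are a local list $\ff$ of even $1$-forms whose reductions generate the annihilator of $W$. The complex of forms in the picture $W$ is
\[
\Omega_W(M)=H^k_\ff(\Omega(M))[-k].
\]
\end{definition}

\noindent This is a globally defined complex of sheaves. Indeed, the stalks of $\mathcal J\Omega$ are nil ideals, so any two lists of equations generate ideals with the same radical. By \ref{C2}, their concatenation provides an isomorphism between the two resulting complexes. Concatenating three lists gives the cocycle condition.

In a suitable local basis $W$ has equations $y^1,\dots,y^k$, and \ref{C3} describes $\Omega_W(M)$ explicitly. The monomial $y^{-n-1}$ plays the role of the symbol $(-1)^n\delta^{(n)}(y)/n!$ of \cite{Witten}. For $W=\bar\LL_1$ we take the empty list and recover $\Omega(M)$.

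To compare different pictures we need a global version of $C_\ff$. Choose an ordered open cover $(U_\lambda)$, with equations $\ff_\lambda$ of $W$ on $U_\lambda$. For a finite non-empty set $\sigma$ of indices, let $j_\sigma$ be the inclusion of $\bigcap_{\lambda\in\sigma}U_\lambda$ in $X$, and let $\ff_\sigma$ be the concatenated list. Alternating sums of projections define
\[
C_W(T)=\Tot^\oplus\Big[\cdots\to\bigoplus_{|\sigma|=2}j_{\sigma!}C_{\ff_\sigma}(T)\to\bigoplus_{|\sigma|=1}j_{\sigma!}C_{\ff_\sigma}(T)\Big],
\]
together with a natural map $C_W(T)\to T$.

The stalk of $C_W(T)$ at $x$ is the chain complex of the simplex on $\{\lambda:x\in U_\lambda\}$, with coefficients in a system of complexes. All maps of this system are quasi-isomorphisms by \ref{C2}. Filtering by $|\sigma|$, we see that the inclusion $C_{\ff_\lambda}(T)_x\to C_W(T)_x$ is a quasi-isomorphism whenever $x\in U_\lambda$.

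For $T=\Omega(M)$, truncation in the \v Cech direction gives quasi-isomorphisms
\[
C_{\ff_\sigma}(T)\leftarrow\tau_{\le k}C_{\ff_\sigma}(T)\to\Omega_W(M),
\]
and these are compatible with the projections. Hence $C_W(\Omega(M))\simeq\Omega_W(M)$.

\begin{definition}[Picture Changing Morphism]
For $W'\subset W$, choose lists of equations $\ff'_\lambda$ of $W'$ that extend the lists $\ff_\lambda$. The projections define a map $C_{W'}(\Omega(M))\to C_W(\Omega(M))$. The resulting morphism $\Omega_{W'}(M)\to\Omega_W(M)$ in the derived category is the picture changing morphism.
\end{definition}

\noindent Two systems of choices map to their disjoint union, so this morphism does not depend on the choices. On stalks it is the projection $C_{\ff'}\to C_\ff$.

\begin{theorem}[Integral Forms as Local Cohomology]\label{thm:localcoh}
There is a canonical isomorphism $\Sigma(M)\simeq\Omega_0(M)$. It identifies $\Phi_M$ with the picture changing morphism of the inclusion $0\subset\bar\LL_1$.
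\end{theorem}

\begin{proof}
The complex $T=\Tot^\oplus\VV(M)$ is a dg module, and $\Phi_M$ is represented by the morphism of dg modules $T\to\Omega(M)$. Consider the commutative square
\[
\begin{array}{ccc}
C_0(T)&\longrightarrow&C_0(\Omega(M))\\
\downarrow&&\downarrow\\
T&\longrightarrow&\Omega(M).
\end{array}
\]
It suffices to show that the left and top arrows are quasi-isomorphisms. On stalks we may replace $C_0$ by $C_\yy$, where $\yy=(y^1,\dots,y^q)$.

For the left arrow, we must show that $T[g^{-1}]$ is acyclic for each non-empty product $g$ of the $y^\alpha$. The conditions $j\le n$, for $n\geq0$, define an exhaustive filtration of $T$ by dg submodules. Its successive quotients are finite sums of shifts of $\Omega(M\otimes\DD)$. These become acyclic after inverting $g$, by Theorem \ref{thm:dR}.

By \ref{C3}, the top arrow is identified, up to a shift, with
\[
\Tot^\oplus\big(H^q_\yy(\Omega)\otimes M\otimes P\big)\longrightarrow H^q_\yy(\Omega)\otimes M.
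\]
This is a quasi-isomorphism for the Spencer differential alone, by Theorem \ref{thm:Sp}. Both $H^q_\yy(\Omega)$ and $P$ are bounded above, so the double complex on the left has finite diagonals. The map is therefore a quasi-isomorphism of total complexes.
\end{proof}

\section{Null Vectors and the Comparison of Pictures}

\noindent In this section we fix $x\in X$ and put $R=\OO_x$ and $A=\Omega_x$. All dg modules are dg modules over $A$. Every $\DD_x$-module is the stalk at $x$ of a $\DD$-module, namely of its direct image from $\{x\}$.

\begin{definition}[Null Vectors]\label{def:null}
Let $\chi:R\to K$ be a homomorphism to a field, and let $Q=\sum_av^ae_a$ be a non-zero odd element of $L_K=\LL_x\otimes_RK$. Let $t$ be an even variable of degree one. Define a homomorphism
\[
\ev_Q:A\to K[t],\qquad f\mapsto\chi(f),\qquad e^a\mapsto v^at.
\]
We call $Q$ a \emph{null vector over $R$} if $\ev_Q\circ\, d=0$. It is \emph{centred at $x$} if $\chi$ is the natural map to an algebraic closure of the residue field. It \emph{lies in} a picture $W$ if $\ev_Q$ annihilates the equations of $W$.
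\end{definition}

\noindent It is enough to test the condition $\ev_Q\circ\, d=0$ on generators. The equations $\ev_Q(df)=0$ say that $Q$ is in the kernel of the anchor, that is, in the isotropy superalgebra. By \eqref{eq:rel}, the equations $\ev_Q(de^c)=0$ say that its square vanishes there. When $2$ is invertible this square is $\frac12[Q,Q]$. So condition (a) of Theorem \ref{thm:main} means that no null vector is centred at $x$.

A null vector makes $K[t]$, with zero differential, into a dg module. Let $M$ be an $\LL$-module and put $M_K=K\otimes_RM_x$. The differential of
\[
K[t]\otimes_A\Omega(M)_x=K[t]\otimes_KM_K
\]
has the form $tQ_M$, where $Q_M$ is an odd endomorphism of $M_K$ of square zero. We set
\[
\DS_Q(M)=\ker Q_M/\operatorname{im}Q_M .
\]

The two implications of Theorem \ref{thm:pictures} rest on the next two lemmas.

\begin{lemma}[Vanishing]\label{lem:vanishing}
Let $M$ be as in Theorem \ref{thm:pictures} and put $E=\Omega(M)_x$. Let $\ff$ be a list of even $1$-forms and let $g$ be another even $1$-form. Suppose that $\DS_Q(M)=0$ for every null vector with $\ev_Q(\ff)=0$ and $\ev_Q(g)\neq0$. Then $E\otimes_AT$ is acyclic for every $\ff$-torsion dg module $T$ over $A[g^{-1}]$.
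\end{lemma}

\begin{proof}
Let $\pp\subset A$ be a homogeneous prime with $\ff\subset\pp$ and $g\notin\pp$. It contains all odd elements. Let $A_\pp$ be obtained by inverting the even homogeneous elements outside $\pp$. Then $A_\pp/\pp A_\pp=K[t^{\pm1}]$, where $K$ is a field and $t$ is the image of $g$. The map from $A$ to this ring is $\ev_Q$ for some $Q\ne0$, and its kernel is $\pp$. There are two possibilities.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $dA\not\subset\pp$. Choose a homogeneous $\eta$ with $h=d\eta\notin\pp$. Then $h$ is even and $d(\eta/h)=1$. Multiplication by $\eta/h$ contracts every dg module over $A[h^{-1}]$.
\item $dA\subset\pp$. Then $Q$ is a null vector and $\DS_Q(M)=0$. So there is an odd endomorphism $s_0$ of $M_K$ with $Q_Ms_0+s_0Q_M=1$. The operator $t^{-1}s_0$ is a $K[t^{\pm1}]$-linear contraction of $E\otimes_AK[t^{\pm1}]$.
\end{enumerate}

\emph{Suppose that $M_x$ is free of finite rank.} We claim that for each homogeneous prime $\pp$ with $g\notin\pp$ there is an even homogeneous $h\notin\pp$ with the following property: $E\otimes_AT'$ is acyclic for every $\ff$-torsion dg module $T'$ over $A[(gh)^{-1}]$.

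If some $f_i$ is not in $\pp$, take $h=f_i$, which forces $T'=0$. In case (i) take $h=d\eta$. In case (ii), lift $t^{-1}s_0$ to an odd $A_\pp$-linear endomorphism $s$ of $E_\pp$ of degree $-1$. Then $u=\nabla s+s\nabla$ is even, $A_\pp$-linear and of degree zero. Its matrix has entries in the degree zero part of $A_\pp$, which is a local ring, and it reduces to the identity over $K$. Hence $u$ is invertible. Only finitely many denominators occur, so for a suitable $h$ both $s$ and $u^{-1}$ are defined over $A[h^{-1}]$. Then $u\otimes1$ is a null-homotopic automorphism of $E\otimes_AT'$, and the claim follows.

The elements $h$ so obtained generate the unit ideal of $A[g^{-1}]$, since no homogeneous prime contains them all. Choose a finite list $\mathbf h$ of them with the same property. By \ref{C1} the complex $C_{\mathbf h}(E\otimes_AT)$ is acyclic. By the claim, its terms of positive \v Cech degree are acyclic. Hence so is the remaining term $E\otimes_AT$.

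\emph{Suppose that $R$ is Noetherian and $M_x$ is flat.} Then $A[g^{-1}]$ is Noetherian and $E$ is flat over $A$. Assume that the lemma fails. Choose a homogeneous ideal $I\supset(\ff)$ of $A[g^{-1}]$ that is maximal among those for which some $I$-torsion dg module $T$ is a counterexample. Then $I$ is a proper ideal. Let $\pp$ be a minimal prime over $I$; it is homogeneous.

The kernel and cokernel of $T\to T_\pp$ are filtered unions of dg submodules that are finitely generated as modules. Each such submodule is annihilated by an even homogeneous $h\notin\pp$, so it is $(I,h)$-torsion. By the maximality of $I$, its tensor product with $E$ is acyclic. Since $E$ is flat, it follows that $E\otimes_AT\to E\otimes_AT_\pp$ is a quasi-isomorphism.

In case (i) the target is acyclic. In case (ii), note that $T_\pp$ is $\pp$-torsion, because $\pp A_\pp$ is the radical of $IA_\pp$. It is thus the union of the annihilators of the ideals $\pp^n$. These are dg submodules, since $d(\pp^n)\subset\pp^n$. Their successive quotients $V$ are dg modules over $K[t^{\pm1}]$, and $t^{-1}s_0\otimes1$ contracts $E\otimes_AV$. By flatness, $E\otimes_AT_\pp$ is again acyclic. In both cases we have contradicted the choice of $T$.
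\end{proof}

\noindent For the converse we attach to each null vector a module that detects it.

\begin{lemma}[Test Modules]\label{lem:test}
For every null vector $Q$ there is a $\DD_x$-module $N_Q$ with the following property. For every dg module $F$ that is flat over $A$ we have, naturally in $F$ and up to parity,
\[
F\otimes_A\Omega(N_Q)\simeq(F\otimes_AK[t])[-p].
\]
\end{lemma}

\begin{proof}
Let $\Delta=\DD_x\otimes_RK$, filtered by order. By Lemma \ref{lem:PBW}, $\gr\Delta=S^\bullet L_K$. Define
\[
\rho:\Delta\to\Delta,\qquad \rho(u\otimes\lambda)=\sum_aue_a\otimes v^a\lambda .
\]
This is well defined by the first relation in \eqref{eq:rel}, because $\sum_av^a\chi(e_a(f))=0$ for all $f\in R$. The map $\rho$ reverses parity and commutes with the actions of $\DD_x$ and $K$. Its symbol is right multiplication by $Q$.

We first show that $\rho^2=0$. By the second relation in \eqref{eq:rel}, the element
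\[
\rho^2(1\otimes1)=\sum_{a,b}e_ae_b\otimes v^av^b
\]
has order at most one. Its symbol in $L_K$ is $-\sum_ct^{-2}\ev_Q(de^c)\,e_c$, which is zero. Hence $\rho^2$ is multiplication by a scalar $\mu\in K$. Now $\gr\Omega(\Delta)$ is the Koszul complex of $L_K$, so by Lemma \ref{lem:filtered} the cohomology of $\Omega(\Delta)$ is one-dimensional over $K$. Since $\rho$ reverses parity, it acts on this line as zero. Therefore $\mu=0$.

Put $N_Q=\Delta/\rho\Delta$, with the quotient filtration. Multiplication by $Q$ on $S^\bullet L_K$ has kernel equal to its image. So if the symbol of $w\in\Delta$ is annihilated by $Q$, we can lower the order of $w$ by subtracting an element of $\rho\Delta$. As $\rho^2=0$, this does not change $\rho w$. It follows that the symbols of the elements of $\rho\Delta$ are exactly the multiples of $Q$. Thus
\[
\gr N_Q=S^\bullet(L_K/KQ).
\]

Choose a basis of $L_K$ containing $Q$, and identify the element dual to $Q$ with $t$. Then $\gr\Omega(N_Q)$ is the tensor product of $K[t]$, with zero differential, and of the complexes \eqref{eq:koszul} belonging to the other basis vectors. Its homology $H$ lies in order $q-1$, and is free over $K[t]$ on one generator of degree $p$. The other elements of the dual basis act on $H$ as zero, so $A$ acts through $\ev_Q$.

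By Lemma \ref{lem:filtered}(1), $H$ is a dg module. All its elements have the same parity, so its differential, being odd, vanishes. Hence $H$ is $K[t][-p]$ up to parity, and Lemma \ref{lem:filtered}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pictures}]
Put $E=\Omega(M)_x$, which is flat over $A$. Choose equations $\ff$ of $W$ and $\ff'=(\ff,g_1,\dots,g_r)$ of $W'$.

Assume (2). Put $\ff_i=(\ff,g_1,\dots,g_i)$ and $T=\Omega(N)_x$. By \ref{C2}, the kernel of
\[
C_{\ff_i}(E\otimes_AT)\to C_{\ff_{i-1}}(E\otimes_AT)
\]
is a shift of $C_{\ff_{i-1}}(E\otimes_AT[g_i^{-1}])$. By flatness, its \v Cech cohomology modules are $E\otimes_AH^n_{\ff_{i-1}}(T[g_i^{-1}])$. A null vector that annihilates $\ff_{i-1}$ but not $g_i$ lies in $W$ and not in $W'$. So these modules are acyclic, by \ref{C1} and Lemma \ref{lem:vanishing}. Each of the $r$ projections is therefore a quasi-isomorphism, which proves (1).

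Assume (1), and let $Q$ be a null vector in $W$ but not in $W'$. Take $N$ with stalk $N_Q$, and apply Lemma \ref{lem:test} to the terms of $C_{\ff'}(E)$ and $C_\ff(E)$. We find that
\[
C_{\ff'}(K[t]\otimes_KM_K)\to C_\ff(K[t]\otimes_KM_K)
\]
is a quasi-isomorphism. The members of $\ff$ act as zero, and those of $\ff'$ act as scalar multiples of $t$, not all zero. By \ref{C2}, applied over $K[t]$, the cone of this map is quasi-isomorphic to $K[t^{\pm1}]\otimes_KM_K$ with differential $tQ_M$. Its cohomology is $\DS_Q(M)$ in every degree. Hence $\DS_Q(M)=0$.
\end{proof}

\begin{theorem}[Equivalence of Differential and Integral Forms]\label{thm:criterion}
The conditions \textup{(a)--(e)} of Theorem \ref{thm:main} are equivalent. When they hold, every picture changing morphism is a quasi-isomorphism at $x$, with arbitrary coefficients.
\end{theorem}

\begin{proof}
Assume (a). Let $I\subset A$ be the ideal generated by $dA$, and let $\bar k$ be an algebraic closure of the residue field. The graded algebra $(A/I)\otimes_R\bar k$ is generated by the $e^a$, and by (a) its only $\bar k$-point is the origin. By the Nullstellensatz it vanishes in all large degrees. By Nakayama's lemma the same holds for $A/I$.

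If $Q$ were a null vector over $R$, then $\ev_Q$ would factor through $A/I$ and be non-zero in every degree $n\ge0$. So there are no null vectors over $R$ at all. Theorem \ref{thm:pictures}, applied with $M=\OO$, now gives the last assertion. Together with Theorem \ref{thm:localcoh} it gives (b).

Clearly (b) implies (c), and (c) implies (d). Suppose that $Q$ is a null vector. The composition $C_\yy(A)\to A\to K[t^{\pm1}]$ factors through $C_\yy(K[t^{\pm1}])$, which is acyclic by \ref{C1}. But the class of $1$ is non-zero in $K[t^{\pm1}]$, whose differential is zero. By Theorem \ref{thm:localcoh}, condition (d) fails. Thus (d) implies (a).

Finally, $P_x$ is a free resolution of $R$ by Theorem \ref{thm:Sp}, and it is dual to $\Omega(\DD)_x$. Therefore
\[
\operatorname{Ext}^i_{\DD_x}(R,N)=H^i(\Omega(N))
\]
for every $\DD_x$-module $N$. If (b) holds, these groups vanish for $i>p$, because integral forms have degree at most $p$. This gives (e). If there is a null vector $Q$, then Lemma \ref{lem:test} shows that $H^i(\Omega(N_Q))\neq0$ for all $i\ge p$, and (e) fails. So (e) implies (a).
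\end{proof}

\section{Smooth Morphisms and Examples}

\noindent We return to tangent sheaves. For a superscheme $X$ we write $X_{\mathrm{bos}}$ for the scheme defined by $\mathcal J$. In prime characteristic $\ell$, the Frobenius homomorphism $f_{\bar0}+f_{\bar1}\mapsto f_{\bar0}^\ell$ annihilates $\mathcal J$. It therefore induces a homomorphism $\mathrm{Fr}:\OO_{X_{\mathrm{bos}}}\to\OO_X$.

\begin{corollary}[Smooth Morphisms]\label{cor:smooth}
Let $\pi:X\to S$ be a smooth morphism of superschemes, or a submersion of real or complex supermanifolds, of relative dimension $p|q$. Let $\LL=\mathcal T_{X/S}$. For every left $\DD$-module $M$ and every picture $W$, the canonical morphisms
\[
\Sigma(M)\to\Omega_W(M)\to\Omega(M)
\]
are quasi-isomorphisms. For $M=\OO$ the common second page of the two spectral sequences is
\begin{enumerate}
\item $\pi^{-1}\OO_S$ in degree zero, in the real or complex case;
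\item $\mathcal H^\bullet(\Omega_{X_{\mathrm{bos}}/S})$, if $S$ is an ordinary scheme;
\item $\Omega^\bullet_{X_{\mathrm{bos}}/S_{\mathrm{bos}}}\otimes_{\pi^{-1}\OO_{S_{\mathrm{bos}}},\,\mathrm{Fr}}\pi^{-1}\OO_S$, if $S$ is a superscheme of prime characteristic $\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
In relative coordinates $z|\theta$ every $y^\alpha=d\theta_\alpha$ is exact. Hence there are no null vectors, and Theorem \ref{thm:criterion} applies. It remains to compute the cohomology sheaves of $\Omega_{X/S}$.

Locally $X=Y\times\mathbb A^{0|q}$, where $Y$ has relative dimension $p|0$ over $S$. In the algebraic case, with $S=\operatorname{Spec}B$, we can take $Y=\operatorname{Spec}(C\otimes_{B_{\bar0}}B)$ with $C$ \'etale over $B_{\bar0}[z_1,\dots,z_p]$, because \'etale morphisms lift uniquely along nil-thickenings. Since $d(\theta\,(d\theta)^n)=(d\theta)^{n+1}$, the de Rham complex of $\mathbb A^{0|q}_\ZZ$ is the direct sum of $\ZZ$ and a contractible complex. So restriction $\Omega_{X/S}\to\Omega_{Y/S}$ is a quasi-isomorphism. This gives (2), and the classical Poincar\'e lemma with parameters gives (1).

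For (3), consider the map $f\mapsto[f^{\ell-1}df]$ from even functions to $\mathcal H^1(\Omega_{X/S})$. As in the classical case, it is a Frobenius-semilinear derivation vanishing on functions from $S$. It also vanishes on a product $\alpha\beta$ of two odd functions, because $\alpha\beta\,d(\alpha\beta)=0$. Hence it descends to $X_{\mathrm{bos}}$. Together with $\mathrm{Fr}$ it defines a homomorphism from the algebra in (3) to $\mathcal H^\bullet(\Omega_{X/S})$.

Locally this homomorphism is obtained by tensoring with $B$ from Cartier's isomorphism
\[
\Omega^i_{C/B_{\bar0}}\otimes_{B_{\bar0},\mathrm{Fr}}B_{\bar0}\cong H^i(\Omega^\bullet_{C/B_{\bar0}}),
\]
which holds for every smooth algebra in characteristic $\ell$ \cite[Theorem 7.2]{Katz}. The complex $\Omega^\bullet_{C/B_{\bar0}}$ is bounded, and both its terms and its cohomology are flat over $B_{\bar0}$. Tensoring with $B$ therefore commutes with cohomology, and (3) follows.
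\end{proof}

\noindent For differential forms over a field, the descriptions (2) and (3) appear in \cite{Pol}.

\begin{example}[Foliations and Actions]
If $\LL$ is an involutive subbundle of the tangent sheaf of a real or complex supermanifold, its isotropy is zero. Its differential and integral forms are thus quasi-isomorphic, with arbitrary coefficients.

Let instead a finite-dimensional complex Lie superalgebra $\mathfrak g$ act on a complex supermanifold, and take $\LL=\OO\otimes_{\mathbb C}\mathfrak g$. Then $\Phi_\OO$ fails to be a quasi-isomorphism exactly at the points where the vector field of some non-zero odd $Q\in\mathfrak g$ with $[Q,Q]=0$ vanishes.
\end{example}

\begin{example}[Sharpness]\label{ex:sharp}
In each of the following cases $X$ is a point. We compute integral forms by Theorem \ref{thm:localcoh}.
\begin{enumerate}[leftmargin=*]
\item \emph{The algebraic closure is needed in \textup{(a)}.} Let $\Omega=\mathbb R[y^1,y^2]\otimes\Lambda[\xi]$, with $d\xi=(y^1)^2+(y^2)^2$ and $dy^\alpha=0$. No null vector has real coordinates. Yet the cohomology $\mathbb R[y^1,y^2]/(d\xi)$ is not bounded above, so $\Phi_\OO$ is not a quasi-isomorphism.

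\item \emph{An abstract isomorphism of the second pages does not imply \textup{(c)}.} Let $\Omega=\mathbb C[y]\otimes\Lambda[\xi,\eta]$, with $d\xi=0$, $dy=\xi y$ and $d\eta=2\xi\eta$. Then $d(\eta^ay^n)=(2a+n)\,\xi\eta^ay^n$. The cohomology of differential forms has basis $1,\xi$, and that of integral forms has basis $\eta y^{-2},\xi\eta y^{-2}$. Both are one-dimensional in degrees $0$ and $1$. However, the vector dual to $y$ is null, so $\Phi_\OO$ is not a quasi-isomorphism.

\item \emph{The twist by $N$ is needed in Theorem \ref{thm:pictures}.} Let $\Omega$ be the tensor product of two copies of $\mathbb C[y]\otimes\Lambda[\xi]$, with $dy=\xi y$ and $d\xi=0$. The complex $y^{-1}\mathbb C[y^{-1}]\otimes\Lambda[\xi]$ is acyclic. Hence $\Omega_0(\OO)$ and $\Omega_W(\OO)$ are both acyclic when $W$ is a coordinate line. But every non-zero vector $Q$ of $W$ is null, and $\DS_Q(\OO)\ne0$.

\item \emph{The hypothesis on $M$ is needed in Theorem \ref{thm:pictures}.} Let $R$ be a valuation ring of rank one with maximal ideal $\mathfrak m$, and let $\Omega=R[y]$ with $d=0$. An $\LL$-module is an $R$-supermodule with an odd endomorphism $e$ of square zero. The morphism $\Phi_M$ is a quasi-isomorphism exactly when $\ker e=\operatorname{im}e$.

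If $R$ is discrete, take the non-flat module $\operatorname{Frac}(R)/R$ with $e=0$. If $\mathfrak m=\mathfrak m^2$, take the flat module $\mathfrak m\oplus\Pi\mathfrak m$, where $e$ maps the first summand to the second by multiplication by a non-zero element of $\mathfrak m$. In both cases all $\DS_Q(M)$ vanish, while $\ker e\ne\operatorname{im}e$.
\end{enumerate}
\end{example}

\appendix

\section{The Poincar\'e--Birkhoff--Witt Lemma}

\noindent In the even case Lemma \ref{lem:PBW} is Rinehart's theorem \cite{Rinehart}. We include a proof that also covers characteristics $2$ and $3$. It is a version of the Koszul deformation argument of \cite{BG}; see \cite{Positselski} for a much more general theory.

\begin{proof}[Proof of Lemma \ref{lem:PBW}]
We may assume that $\LL$ has a basis. By \eqref{eq:rel} the map $S^\bullet\LL\to\gr\DD$ is well defined and surjective. Write $S^n=S^n\LL$ and $S_n=\bigoplus_{j\le n}S^j$. We shall construct an $\LL$-module structure on $S^\bullet\LL$ such that
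\begin{equation}\label{eq:leading}
\nabla s\in\kappa s+\Omega^1\otimes S_n\qquad\text{for } s\in S^n.
\end{equation}
An ordered monomial in the $e_a$, without repeated odd factors, then sends $1$ to the same monomial plus terms of lower order. This proves injectivity.

Consider the complex $\bigoplus_{i,j}\mathcal Hom(S^j,\Omega^i)$ with differential $\phi\mapsto\phi\circ\kappa$, where $\phi$ is extended $\Omega$-linearly. Up to signs it comes from a tensor product of complexes over $\ZZ$, one for each $a$. Their differentials are
\[
(e_a^{n+1})^*\mapsto e^a\otimes(e_a^n)^*\quad(e_a\text{ even}),\qquad
(e^a)^n\otimes e_a^*\mapsto(e^a)^{n+1}\quad(e_a\text{ odd}).
\]
Each factor is the direct sum of $\ZZ\cdot1$ and a contractible complex. Hence the part with $i+j>0$ is contractible. In particular, for every free module $V$ and every $n\ge0$, the sequence
\begin{equation}\label{eq:exact}
\operatorname{Hom}(S^{n+1},\Omega^1\otimes V)\to\operatorname{Hom}(S^n,\Omega^2\otimes V)\to\operatorname{Hom}(S^{n-1},\Omega^3\otimes V)
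\end{equation}
is exact.

Start with $\nabla1=\kappa$. Suppose that a connection $\nabla$ satisfying \eqref{eq:leading} has been defined on $S_n$, and that $\nabla^2=0$ on $S_{n-1}$. Extend it to $S_{n+1}$ by setting $\nabla m=\kappa m$ on the monomials $m$ of degree $n+1$. The curvature $\Theta=\nabla^2$ is $\Omega$-linear on $\Omega\otimes S_n$. Since $\kappa^2=0$, it maps $S^n$ into $\Omega^2\otimes S_{n+1}$. For $s\in S^{n-1}$ we have
\[
\Theta(\kappa s)=\Theta(\nabla s)=\nabla(\Theta s)=0 .
\]
By \eqref{eq:exact} there is an odd linear map $\beta:S^{n+1}\to\Omega^1\otimes S_{n+1}$ such that $\beta\circ\kappa=-\Theta$ on $S^n$. Extend $\beta$ by zero on $S_n$. Then $\nabla+\beta$ agrees with $\nabla$ on $S_n$ and satisfies \eqref{eq:leading}. For $s\in S^n$ we have
\[
(\nabla+\beta)^2s=\Theta s+\beta(\kappa s)=0 .
\]
This completes the induction.
\end{proof}

\end{document}
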